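# Odd Jacobi diagrams vanish through eight loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected Jacobi diagram with an odd number of legs and at most eight loops vanishes over $\mathbb Q$ modulo the AS and IHX relations. The previous bound was four loops. The proof reduces the problem, in every loop order, to invariant forms on Drinfeld's Lie algebra of trees. It uses no computer calculation.

## 1. Introduction

Let $\mathcal P_{g,\ell}$ be the rational vector space of connected Jacobi diagrams with first Betti number $g$ and $\ell$ legs, modulo AS and IHX. Reversing the orientation of a knot acts on $\mathcal P_{g,\ell}$ by $(-1)^\ell$. The odd Vassiliev conjecture says that $\mathcal P_{g,\ell}=0$ for odd $\ell$. Equivalently, rational Vassiliev invariants cannot distinguish a knot from its inverse [BN].

The conjecture is elementary for $g\le2$. Moskovich and Ohtsuki proved it for $g=3$ [MO]. Kuperberg proved it for $g=4$ [Ku], which to my knowledge is the best previous bound valid for all odd $\ell$. It also holds for $\ell=1$ [V] and for $g+\ell\le13$ [Kn]. Dasbach's 1997 thesis claimed the cases $g\le6$, but that proof has a gap for $g\geq 3$ [MO, Remark 3.2].

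**Theorem 1.1.** *If $\ell$ is odd and $g\le8$, then $\mathcal P_{g,\ell}=0$.*

The cases $g=5,6,7,8$ are new. In particular, a knot and its inverse have the same $g$-loop part of the Kontsevich invariant for every $g\le 8$. The conjecture remains open for $g\ge9$.

The main new tool is Theorem 2.1. It turns a nonzero weight system into a nonzero invariant form on forests of degree $g-1$, and retains only the parity of $\ell$. Sections 3–5 then prove Theorem 1.1 for $g\le6$, and Section 6 treats $g=7,8$.

Several ideas come from earlier work. Legs are encoded by polynomials as in [MO, Ku]. The periodicity argument in Section 2 extends Kuperberg's digon and triangle lemmas to arbitrary cycles, using the trace manipulation familiar from Freudenthal's formula. Lemma 6.1 combines his $\mathrm{SL}_3$ argument with Vogel's vertex insertion [V]. We also use the Lie algebra of trees [D], Gaudin subalgebras [AFV], and the slope variety [M]. The special facts needed about these are proved below.

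From now on we extend scalars to $\mathbb C$. A *cycle* is an embedded circle in a graph, and *disjoint* means vertex-disjoint.

## 2. Reduction to forests

Fix a finite set of colours. Let $V$ have basis $X_i$ indexed by the colours, and let $\mathfrak f=\bigoplus\mathfrak f_n$ be the free Lie algebra on $V$. Let $\mathfrak s$ be the space of coinvariants of $S^2\mathfrak f$ under inner derivations, and write $\langle u,v\rangle$ for the class of $u\cdot v$.

Thus $\mathfrak s$ is spanned by vertex-oriented unitrivalent trees with coloured leaves, modulo AS and IHX. Trees with $n+1$ leaves have *degree* $n$ and span $\mathfrak s_n$. The trees $s_{ij}=\langle X_i,X_j\rangle$ are *struts*.

Rooting a tree $T$ at a leaf $a$ of colour $i$ gives a Lie word $T_a$ with $T=\langle X_i,T_a\rangle$. Let $\partial_iT$ be the sum of the $T_a$ over the leaves of colour $i$. Define a derivation of $\mathfrak f$ by
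$$D_TX_i=[X_i,\partial_iT].$$
It acts on trees by
$$D_TT'=\sum_i\langle X_i,[\partial_iT,\partial_iT']\rangle=-D_{T'}T. \tag{2.1}$$
This is Drinfeld's bracket. We abbreviate $D_{s_{ij}}$ to $D_{ij}$. For $i\ne j$ it sends $X_i$ to $[X_i,X_j]$, sends $X_j$ to $[X_j,X_i]$, and kills the other generators.

A forest with $r$ trees is an element of $S^r\mathfrak s$. A *form of degree $d$* is a linear function $w$ on some $S^r\mathfrak s$, $r\geq1$, that vanishes outside total degree $d$. Its *excess* is $d-r$, the number of trivalent vertices of the forests concerned. It is *invariant* if $w(D_TF)=0$ for all trees $T$ and forests $F$.

**Theorem 2.1.** *Let $g\ge3$ and let $W$ be a nonzero linear function on $\mathcal P_{g,\ell}$. Let $k$ be the largest number of disjoint cycles in a diagram on which $W$ is nonzero. Then there is a nonzero invariant form $w$ on $k$-coloured forests, of degree $g-1$ and excess congruent to $\ell$ modulo $2$, with the following properties.*

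- *(a) $w(F)=0$ if $F$ contains a strut $s_{ii}$.*
- *(b) $w(F)=0$ if $F$ contains two disjoint paths whose four ends are leaves of one colour.*
- *(c) $w(F)$ is a linear combination of values of $W$ on diagrams obtained by attaching the leaves of each colour $i$ to a circle $C_i$, and adding legs to these circles.*

**Proof.** *Step 1: polynomials.* A diagram with two legs at one vertex is zero. Every other diagram arises by attaching legs to the edges of a connected trivalent graph $\Gamma$ with $2g-2$ vertices.

We use Lie notation for diagrams. A trivalent vertex is a bracket and each leg carries a symbol $x$, so a leg on a directed edge is the operator $H=\operatorname{ad}x$. Given a 1-cochain $\alpha$ on $\Gamma$, put $\exp(\alpha(e)H)$ on each edge $e$ and apply $W$ to the terms with $\ell$ legs.

The result $W(\Gamma,\alpha)$ is a homogeneous polynomial of degree $\ell$ in $\alpha$. Up to nonzero factors, its coefficients are the values of $W$ on the diagrams arising from $\Gamma$. By IHX, $e^{cH}$ passes through a trivalent vertex, so $W(\Gamma,\alpha)$ depends only on the cohomology class of $\alpha$. It satisfies AS, and it satisfies IHX at any non-loop edge on which $\alpha$ vanishes. We set $W=0$ on disconnected graphs, which preserves these relations.

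Among all $\Gamma$ with $W(\Gamma,\cdot)\neq0$, let $N$ be the least total number of vertices on $k$ disjoint cycles. Choose a graph and directed cycles $C_1,\dots,C_k$ that attain $N$. Choose $\alpha$ so that $W(\Gamma,\alpha)\ne0$ and every period $t_i=\alpha(C_i)$ is nonzero. The $t_i$ are fixed from now on.

By maximality of $k$, deleting the edges of these cycles leaves a forest. It has degree $g-1$ and $N$ leaves, coloured by the cycles on which they lie.

*Step 2: closing a forest.* Conversely, let $F$ be any $k$-coloured forest of degree $g-1$. Order the leaves of each colour $i$ linearly and attach them in this order to a directed circle $C_i$. Label the arc between the last and first leaves by $t_i$. Label the edge of $F$ at each leaf $a$ by a variable $u_a$, directed towards $a$. On a strut the two labels are combined. Label all remaining edges by zero.

The circle $C_i$ now reads $\operatorname{tr}(e^{t_iH}A_1\cdots A_n)$, where a leaf $a$ of a tree $T$ contributes $\operatorname{ad}(e^{u_aH}T_a)$. Let $P_F(u)$ be the value of $W$ on this labelled graph. It is zero if a colour is missing. The edges labelled zero form a forest, so every cohomology class with periods $t_i$ is represented by some $u$.

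IHX, cohomological invariance and AS give, respectively, the following identities of diagrams:
$$\operatorname{tr}(\cdots AB\cdots)-\operatorname{tr}(\cdots BA\cdots)=\operatorname{tr}(\cdots[A,B]\cdots), \tag{2.2}$$
$$\operatorname{tr}(e^{tH}AB_1\cdots B_n)=\operatorname{tr}\big(e^{tH}B_1\cdots B_n\,e^{tH}Ae^{-tH}\big), \tag{2.3}$$
$$\operatorname{tr}(e^{-tH}A_1\cdots A_n)=(-1)^n\operatorname{tr}(e^{tH}A_n\cdots A_1). \tag{2.4}$$

For two leaves $a,b$ of colour $i$, form $F_{ab}$ by joining them at a new trivalent vertex that carries one new leaf of colour $i$. This is the commutator term in (2.2). Moving $a$ once around its circle by (2.2) and (2.3) gives
$$P_F(u+t_i\varepsilon_a)-P_F(u)=\sum_b W(\Gamma_{ab},\alpha_{ab}). \tag{2.5}$$
Here $\varepsilon_a$ is a coordinate vector and $b$ runs over the other leaves of colour $i$. The graph $\Gamma_{ab}$ is a closure of $F_{ab}$, and $\alpha_{ab}$ has periods $t_1,\dots,t_k$.

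*Step 3: forests with $N$ leaves.* For these forests, all commutator terms vanish by minimality of $N$. So $P_F$ is independent of the chosen orders and periodic in every $u_a$. A periodic polynomial is constant. Call this constant $w_0(F)$.

The function $w_0$ satisfies AS and IHX and is nonzero by Step 1. It is therefore a nonzero form of degree $g-1$ and excess $2g-2-N$. Applying (2.4) to all circles at $u=0$ gives $(-1)^\ell w_0=(-1)^Nw_0$. Hence the excess is congruent to $\ell$ modulo $2$.

*Step 4: forests with $N+1$ leaves.* If $a$ and $b$ lie in the same tree, then $\Gamma_{ab}$ has $k+1$ disjoint cycles and contributes zero to (2.5). Otherwise it contributes $w_0(F_{ab})$. The right side of (2.5) is thus constant, and so
$$\frac{\partial P_F}{\partial u_a}=\frac1{t_i}\sum_b w_0(F_{ab}),$$
where $b$ runs over the leaves of colour $i$ in the other trees.

Write $F=TF'$ with $T$ a tree. Adding the same constant to all $u_a$ with $a\in T$ preserves the cohomology class. Therefore
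$$\sum_{a\in T}\frac1{t_{i(a)}}\sum_{b\in F',\ i(b)=i(a)}w_0(F_{ab})=0, \tag{2.6}$$
where $i(a)$ is the colour of $a$. Put
$$w(F)=w_0(F)\prod_i t_i^{\,n_i(F)},$$
where $n_i(F)$ counts the leaves of colour $i$. By (2.1), equation (2.6) becomes $w(D_TF')=0$. So $w$ is invariant.

*Step 5: the extra properties.* Property (c) holds by construction.

For (b), make the ends of each path consecutive on $C_i$. Each path then closes up along an arc of $C_i$. With the other circles this gives $k+1$ disjoint cycles, so $w(F)=0$.

For (a), make the ends of the strut consecutive, which produces a digon. If $n_i(F)>2$, replacing $C_i$ by this digon gives $k$ disjoint cycles with fewer than $N$ vertices. If $n_i(F)=2$, the closure has a theta component and is disconnected because $g\ge3$. In both cases $w(F)=0$. ∎

## 3. Gaudin derivations

Let $\beta$ be a linear function on the space of trees whose leaves carry the labels $1,\dots,5$, each once. Given a label $c$ and numbers $\gamma_j$ for $j\ne c$, consider the derivation $j\mapsto\gamma_j[j,c]$. We say that $\beta$ satisfies $R_c(\gamma)$ if it kills the image under this derivation of every four-leaf tree on the other four labels.

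**Lemma 3.1.** *The condition $R_c(\gamma)$ is unchanged by an invertible affine change of the $\gamma_j$. Let $p_1,\dots,p_4$ be distinct. Suppose that for each $c\le4$ the function $\beta$ satisfies $R_c$ with $\gamma_j=1/(p_j-p_c)$ and $\gamma_5=0$. Then there is a number $\kappa$ such that*
$$\beta\langle[[[i,j],m],n],5\rangle=\kappa\,(p_j-p_i) \tag{3.1}$$
*for every ordering $i,j,m,n$ of $1,2,3,4$. If $\beta$ also satisfies $R_5$ with $\gamma_j=p_j$, then $\beta=0$.*

**Proof.** Let $\omega$ be an alternating form on the sum-zero subspace of $\mathbb C^5$. The rule
$$\beta\langle[[i,j],c],[m,n]\rangle=\omega(\varepsilon_i-\varepsilon_j,\varepsilon_m-\varepsilon_n)$$
respects AS and IHX. The map $\omega\mapsto\beta$ is nonzero and equivariant for the symmetric group, and its source is irreducible. Both spaces have dimension $6$, so every $\beta$ arises from a unique $\omega$.

Fix $c$ and put
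$$S_{ij}=(\gamma_i-\gamma_j)\,\omega(\varepsilon_i-\varepsilon_c,\varepsilon_j-\varepsilon_c).$$
Applying the derivation and then $\beta$ to $\langle[i,j],[m,n]\rangle$ gives $S_{im}+S_{jn}-S_{in}-S_{jm}$. So $R_c$ says that $S_{ij}+S_{mn}$ is the same for all three pairings of the labels other than $c$. This proves the first assertion.

For distinct $i,j\le4$ define symmetric quantities $\nu_{ij}$ and $\mu_{ij}$ by
$$\omega(\varepsilon_i-\varepsilon_5,\varepsilon_j-\varepsilon_5)=(p_j-p_i)\nu_{ij},\qquad \mu_{ij}=(p_i-p_j)^2\nu_{ij}.$$
If $\{c,i,j,n\}=\{1,2,3,4\}$, substitution gives $S_{n5}=\nu_{cn}$ and
$$S_{ij}+S_{n5}=\nu_{ci}+\nu_{cj}+\nu_{cn}-\frac{\mu_{ci}+\mu_{cj}-\mu_{ij}}{(p_i-p_c)(p_j-p_c)}.$$
Thus $R_c$ provides a number $\kappa_c$ with
$$\mu_{ci}+\mu_{cj}-\mu_{ij}=2\kappa_c(p_i-p_c)(p_j-p_c).$$
Adding the equation with $c$ and $i$ exchanged gives
$$\mu_{ci}=(p_i-p_c)\big(\kappa_c(p_j-p_c)-\kappa_i(p_j-p_i)\big).$$
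There are two choices of $j$, so $\kappa_c=\kappa_i$. Hence all $\nu_{ij}$ equal one number $\kappa$, which gives (3.1).

For $R_5$ we have $S_{ij}=-\kappa(p_i-p_j)^2$, so
$$S_{12}+S_{34}-S_{13}-S_{24}=2\kappa(p_1-p_4)(p_2-p_3).$$
This forces $\kappa=0$, and hence $\omega=0$. ∎

Now assign distinct numbers $z_i$ to the colours. The *Gaudin subspace* is
$$\mathfrak a_z=\Big\{\sum_{i<j}\frac{y_i-y_j}{z_i-z_j}\,s_{ij}\ :\ y_i\in\mathbb C\Big\}.$$
Put
$$L(p)=\sum_i\frac{X_i}{p-z_i},\qquad h(q)=\sum_{i<j}\frac{s_{ij}}{(q-z_i)(q-z_j)},\qquad E_q=D_{h(q)}.$$
The $L(p)$ span $V$. Taking $y_i=1/(q-z_i)$ shows that the $h(q)$ span $\mathfrak a_z$. By partial fractions,
$$E_qX_i=\frac{[X_i,L(q)]}{q-z_i},\qquad E_qL(p)=\frac{[L(p),L(q)]}{q-p}. \tag{3.2}$$
So $E_q$ kills $\langle L(p),L(p)\rangle$ and every $s_{ii}$. Consequently it kills $\mathfrak a_z$.

**Lemma 3.2.** *Fix $z$ and let $q$ vary.*

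1. *The spaces $E_q\mathfrak s_1$ span $\mathfrak s_2$, and the spaces $E_qV$ span $\mathfrak f_2$.*
2. *The spaces $E_q\mathfrak s_3$ span $\mathfrak s_4$.*
3. *Let $B:\mathfrak s_1\times\mathfrak s_2\to\mathbb C$ be bilinear, with $B(s,E_qs')+B(s',E_qs)=0$ for all $s,s',q$. Then $B=0$.*

**Proof.** Write $L_j=L(p_j)$. A multilinear function on $V$ that vanishes on $(L_1,L_2,\dots)$ for generic $p_j$ is zero. The element
$$\theta_{123}=\frac{\langle L_1,[L_2,L_3]\rangle}{(p_2-p_1)(p_3-p_1)(p_3-p_2)}$$
is symmetric in its indices, and (3.2) gives
$$E_{p_3}\langle L_1,L_2\rangle=(p_1-p_2)^2\theta_{123}.$$
Together with (3.2), this proves (1).

For (3), take five generic points. Put $b_{12}=B(\langle L_1,L_2\rangle,\theta_{345})/(p_1-p_2)^2$, and define the other $b_{ij}$ likewise. The hypothesis gives $b_{ij}=-b_{mn}$ for disjoint pairs. Hence
$$b_{12}=-b_{34}=b_{15}=-b_{23}=b_{45}=-b_{12},$$
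so $B=0$.

For (2), let $\beta$ kill all $E_q\mathfrak s_3$, and evaluate it on trees in $L_1,\dots,L_5$. By (3.2) it satisfies each $R_c$, where $\gamma_j$ is the value at $p_j$ of a Möbius function with pole $p_c$. Any two such functions differ by an affine change. We may therefore move $p_5$ to infinity by a Möbius transformation, and Lemma 3.1 gives $\beta=0$. ∎

## 4. Polynomials vanishing on slope vectors

Write $\xi=\sum_{i<j}\xi_{ij}s_{ij}$, with $\xi_{ji}=\xi_{ij}$. Let $Z$ be the Zariski closure of $\bigcup_z\mathfrak a_z$. Its general point lists the slopes of the lines joining points $(z_i,y_i)$ in the plane.

Let $I$ be the ideal of $Z$. Let $I^{(2)}$ consist of the elements of $I$ whose first partial derivatives all lie in $I$. Both ideals are homogeneous. A subscript $S$ denotes the same objects for a subset $S$ of the colours.

**Lemma 4.1.**

1. *$I$ has no nonzero element of degree at most $2$, and $I^{(2)}$ has none of degree at most $4$.*
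2. *Let $J$ be the cubic part of $I$ or the quintic part of $I^{(2)}$, and let $(f_\nu)$ be a basis of $J$. If $\sum\lambda_\nu f_\nu=0$ with linear forms $\lambda_\nu$, then all $\lambda_\nu$ are zero.*

**Proof.** We use four elementary properties of $Z$.

- **(Z1)** Adding a constant to all slopes preserves $Z$. This is a shear of the plane.
- **(Z2)** Points of $Z_S$ and $Z_{S'}$, for disjoint $S$ and $S'$, combine to a point of $Z_{S\cup S'}$ whose cross slopes all equal any chosen $\mu$. To see this, send one configuration to infinity along slope $\mu$.
- **(Z3)** For distinct $i,j\in S$, a point of $Z_{S\setminus j}$ extends to $Z_S$ by $\xi_{jc}=\xi_{ic}$ and $\xi_{ij}=\mu$. To see this, let point $j$ approach point $i$ along slope $\mu$.
- **(Z4)** If $|S|\le3$, then $Z_S$ is the whole space.

Regard a monomial as a multigraph without isolated vertices. By (Z2), setting all variables outside $S$ to zero maps $I$ into $I_S\subset I$, and likewise for $I^{(2)}$. By inclusion–exclusion, the terms with vertex set exactly $S$ in an element of either ideal form an element of that ideal. So we may study homogeneous polynomials $f$ all of whose monomials have the same vertex set $S$.

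By (Z2) and (Z4), every monomial of an element of $I$ has a component with at least four vertices. This proves (1) for $I$. Differentiating gives:

$(*)$ Deleting any one edge from a monomial of an element of $I^{(2)}$ leaves a component with at least four vertices.

For $|S|=4$, the variety $Z_S$ is irreducible. It has dimension at least $5$, since the slopes of two triangles with a common side are independent. The equations $(\xi_{i4}-\xi_{ij})(z_i-z_4)=(\xi_{j4}-\xi_{ij})(z_j-z_4)$ show that the nonzero cubic
$$\tau_S=(\xi_{14}-\xi_{12})(\xi_{24}-\xi_{23})(\xi_{34}-\xi_{13})-(\xi_{24}-\xi_{12})(\xi_{34}-\xi_{23})(\xi_{14}-\xi_{13})$$
vanishes on it. Hence $I_S=(\tau_S)$ and $I_S^{(2)}=(\tau_S^2)$.

We also need a coefficient rule. Suppose that the ideal in question has no nonzero element of degree at most $\deg f$ on $|S|-1$ colours. Then (Z3) and the chain rule give:

$(\dagger)$ For distinct $i,j\in S$, the substitution $\xi_{jc}\mapsto\xi_{ic}$ (for all $c\ne i,j$) kills $f$.

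Since every monomial of $f$ involves both $i$ and $j$, comparing coefficients in $(\dagger)$ has two consequences. First, no monomial of $f$ has *twin leaves*, meaning two univalent vertices with a common neighbour. Second, the coefficient of a monomial changes sign when we exchange the labels of two leaves, or of a leaf and an adjacent bivalent vertex.

*Degree at most four in $I^{(2)}$.* We must have $|S|\ge5$. By $(*)$ each monomial has four edges, any three of which form a tree. So each monomial is a four-edge star. By (Z2), the vector equal to $1$ on such a star and $0$ elsewhere lies in $Z$. Evaluating there shows that the coefficient of the star is zero. This proves (1).

*Quintics in $I^{(2)}$.* A disconnected monomial has a component with at most three vertices. Set the variables joining this component to the other vertices to zero. By (Z2) and (Z4), the coefficient of the component is then an element of $I^{(2)}$ of degree at most four, so it vanishes. Thus all monomials are connected, and $|S|$ is $5$ or $6$.

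Let $|S|=5$, so that $(\dagger)$ applies. A monomial with a repeated edge is a tree with one edge doubled. By $(*)$, its other three edges end in leaves. Two of these are twins, so no such monomial occurs.

If some monomial has a leaf $v$ with neighbour $b$, restrict $\partial f/\partial\xi_{bv}$ to $S\setminus v$. The result is a nonzero quartic $\lambda\tau_{S\setminus v}$ with squarefree monomials. This is impossible, because $\tau_{S\setminus v}$ involves all six variables.

So only pentagons occur. By (Z1), the quartic $\sum_e\partial f/\partial\xi_e$ lies in $I^{(2)}$ and is therefore zero. Each four-edge path on $S$ lies in exactly one pentagon, so $f=0$.

Now let $|S|=6$. Again $(\dagger)$ applies, and the monomials are trees without twin leaves. Such a tree is a path, or a *spider* with three arms of lengths $2,2,1$.

Number the positions along a path from $1$ to $6$. Its coefficient changes sign under the transpositions $(12)$, $(56)$ and $(16)$. By $(\dagger)$ it also changes sign under $(23)$ and $(45)$, because the two additional monomials in each of these relations have twin leaves. These transpositions generate the symmetric group. Reversal of the path is an odd permutation, so the coefficient is zero.

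The coefficient of a spider is alternating in its five noncentral vertices. Apply $(\dagger)$ to the centre and the adjacent leaf. The two additional monomials are paths, so the coefficient is alternating in all six vertices. Hence $f$ is a multiple of $\rho_S$, the signed sum of all spiders on $S$.

*Proof of (2) for quintics.* It suffices to show that $\sum_S\lambda_S\rho_S=0$ forces all the linear forms $\lambda_S$ to vanish. Restriction to $S$ shows that $\lambda_S$ contains no edge inside $S$. An edge disjoint from $S$, multiplied by a spider on $S$, gives a monomial that occurs only once in the sum. For an edge meeting $S$ in one vertex, choose a spider with that vertex at the end of a long arm. The product has arms of lengths $3,2,1$ and contains only one spider, so it too occurs only once. Thus $\lambda_S=0$.

*Proof of (2) for cubics.* The cubics in $I$ are spanned by the $\tau_S$. By $(\dagger)$, each $\tau_S$ is proportional to the signed sum of the paths on $S$. Suppose $\sum\lambda_S\tau_S=0$. As before, every edge in $\lambda_S$ meets $S$ in exactly one vertex.

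Fix an ordered set $U$ of five colours. Normalize $\tau_{U\setminus v}$ so that the path $abcd$ has coefficient $\operatorname{sgn}(abcdv)$. Let $x(b,v)$ be the coefficient of $\xi_{bv}$ in $\lambda_{U\setminus v}$. The monomial $\xi_{ab}\xi_{vb}\xi_{bc}\xi_{cd}$ gives $x(b,v)=x(b,a)$, so we may write $x(b)$ for this number. The path $abcdv$ gives $x(b)+x(d)=0$ for all $b\ne d$. Hence $x=0$. ∎

## 5. Excess one and three

**Proposition 5.1.** *Let $w$ be a form of degree $d\le7$ and excess $1$ or $3$. Suppose that $w$ is invariant under all $D_s$ with $s\in\mathfrak s_1$, and vanishes on forests containing some $s_{ii}$. Then $w=0$.*

**Proof.** *Excess one.* The forests consist of one tripod and $j=d-2\le5$ struts. So $w$ is determined by the polynomials $Q_Y(\xi)=w(\xi^jY)$ for $Y\in\mathfrak s_2$.

Let $\xi\in\mathfrak a_z$, so that $E_q\xi=0$. Invariance applied to $\xi^js$ gives $w(\xi^jE_qs)=0$. By Lemma 3.2(1), $Q_Y(\xi)=0$. If $j\ge1$, invariance applied to $\xi^{j-1}ss'$ shows that $B(s,Y)=w(\xi^{j-1}sY)$ satisfies the hypothesis of Lemma 3.2(3). So all first derivatives of $Q_Y$ vanish at $\xi$.

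Thus $Q_Y\in I^{(2)}$, and Lemma 4.1(1) settles $j\le4$.

For $j=5$, write $Q_Y=\sum_\nu\phi_\nu(Y)f_\nu$ in a basis of the quintics in $I^{(2)}$. For arbitrary $\xi$ and $s$, the equation $w(D_s(\xi^6))=0$ gives
$$\sum_\nu\phi_\nu(D_s\xi)\,f_\nu(\xi)=0.$$
By Lemma 4.1(2), every $\phi_\nu(D_s\xi)$ vanishes. The elements $D_s\xi$ span $\mathfrak s_2$, so $w=0$.

*Excess three.* Apart from struts, a forest consists of one tree of degree $4$, or two trees of degrees $3$ and $2$, or three tripods.

For the first type put $Q_T(\xi)=w(\xi^jT)$, where $T\in\mathfrak s_4$ and $j=d-4\le3$. Invariance under $E_q$ and Lemma 3.2(2) give $Q_T\in I$. This settles $j\le2$. For $j=3$, write $Q_T=\sum\phi_\nu(T)f_\nu$ in a basis of the cubics in $I$. Since $D_\xi\xi=0$, invariance gives
$$\sum_\nu\phi_\nu(D_\xi T')\,f_\nu(\xi)=0\qquad(T'\in\mathfrak s_3).$$
Lemmas 4.1(2) and 3.2(2) give $\phi_\nu=0$. So $w$ vanishes on the first type.

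It follows that, for fixed $T\in\mathfrak s_3$, the excess-one form $F\mapsto w(FT)$ is invariant under all $D_s$. It is therefore zero, which disposes of the second type. The same argument then applies to $F\mapsto w(FYY')$ for fixed tripods $Y,Y'$. ∎

A form of degree at most $5$ has excess at most $4$. Theorem 2.1 and Proposition 5.1 therefore already prove Theorem 1.1 for $g\le6$.

## 6. Excess five

For $g=7$ and $g=8$ one case remains in each loop order: a single tree with seven leaves, and a pair of trees with nine leaves in total. We first exclude trees with three leaves of one colour.

**Lemma 6.1.** *Let $W$ and $k$ be as in Theorem 2.1, and assume $\mathcal P_{g-3,\ell}=0$. Suppose that a diagram $D$ contains $k-1$ disjoint cycles and, disjoint from them, a subdivided tetrahedron $K$. If at most five subdivision vertices of $K$ do not carry a leg, then $W(D)=0$.*

**Proof.** Take a counterexample with the least number $q$ of subdivision vertices. Detach from $K$ the $q$ half-edges attached at these vertices, keep the rest of $D$ fixed, and consider all ways of reattaching them.

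By IHX and minimality, their order along an edge does not affect $W$. By AS and IHX, the position of each half-edge enters linearly through its class in $H^1(K)\cong\mathbb C^3$. We obtain a nonzero $q$-linear function $\phi$ on $H^1(K)$. It is symmetric in the arguments that correspond to legs.

View the tetrahedron as a tripod attached to a triangle $C$. Use coordinates $(t,u)$ as in Section 2, now with values in $\mathbb C^q$. The commutator term in (2.2) has two disjoint digons. With the other $k-1$ cycles this makes $k+1$ disjoint cycles, so the term vanishes. Equations (2.3) and (2.4) then show that $\phi$ is invariant under $u_a\mapsto u_a+t$ and changes sign under $(t,u)\mapsto(-t,u)$.

Take three faces of $K$ as a basis of homology. The dual basis consists of the edges of the fourth face. As $C$ runs through the three faces, the maps $u_a\mapsto u_a+t$ include all elementary matrices, up to inversion. So $\phi$ is invariant under $\mathrm{SL}_3(\mathbb Z)$, and under $\mathrm{SL}_3(\mathbb C)$ by Zariski density.

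By the first fundamental theorem of invariant theory, $q=3j$ and $\phi$ is a combination of products of $j$ determinants. The sign change shows that $j$ is odd. Symmetrizing two arguments of one determinant gives zero, so at most $j$ arguments correspond to legs. Hence $2j\le5$. Thus $q=3$ and $\phi$ is alternating.

We may therefore replace $K$, with its three half-edges, by its antisymmetrization $\lambda$ without changing $W(D)$. The result is obtained by inserting $\lambda$ at a vertex of a diagram in $\mathcal P_{g-3,\ell}$.

Such an insertion defines a linear map $\mathcal P_{g-3,\ell}\to\mathcal P_{g,\ell}$ [V]. Indeed, $\lambda([a,b],c,d)$ is skew in $a,b$ and in $c,d$, and by IHX its cyclic sum over $b,c,d$ is zero. As for a curvature tensor, it is then symmetric under exchanging the two pairs. So the insertion is independent of the vertex and respects AS and IHX.

The source of this map is zero. Hence $W(D)=0$, a contradiction. ∎

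Let $\mathfrak d$ be the span of the inner derivations of $\mathfrak f$ and all the $D_T$. The *weight* of a tensor built from Lie words and trees is its total number of letters $X_i$.

**Lemma 6.2.** *Let $j\in\{2,4\}$. A $\mathfrak d$-invariant linear function $\beta$ is zero in each of the following cases:*

1. *$\beta$ is defined on $S^j\mathfrak f$ and supported in weight $5$;*
2. *$\beta$ is defined on $S^j\mathfrak f\otimes\mathfrak s$ and supported in weight $7$;*
3. *$\beta$ is defined on $S^j\mathfrak f\otimes\mathfrak f$ and supported in weight $6$.*

**Proof.** *Case (1).* For $j=2$, the function factors through $\mathfrak s_4$ and vanishes by Lemma 3.2(2). For $j=4$, the weight-five part is spanned by the products $f\cdot[X_m,X_n]$ with $f\in S^3V$. For $P\in S^4V$ we have
$$D_{mn}P=\Big(\frac{\partial P}{\partial X_m}-\frac{\partial P}{\partial X_n}\Big)\cdot[X_m,X_n],$$
and every $f$ arises in this way.

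Two observations serve for the other cases.

*Descent.* If $\beta$ vanishes whenever the second factor has weight greater than $n$, then $\beta(\,\cdot\otimes u)$ is invariant for each $u$ of weight $n$. This holds because $\mathfrak d$ raises weights.

*Stabilizers.* Let $a=\sum a_iX_i$, with the $a_i$ distinct and nonzero. Form $L(p)$ and $E_q$ as in (3.2), but with generators $a_iX_i$ and poles $z_i=a_i$. Then $E_qa=[L(q),L(q)]=0$, and
$$E_qX_i=\sum_m\Big(\frac{a_i+a_m-q}{(q-a_i)(q-a_m)}+\frac1{q-a_m}\Big)[X_i,X_m].$$
The first coefficient is symmetric in $i,m$, so it contributes a combination of the $D_{im}$. The second contributes an inner derivation. Thus $E_q\in\mathfrak d$, and
$$\beta(a^j\otimes E_qu)=0. \tag{6.1}$$
Lemma 3.2 applies to these rescaled derivations, and the powers $a^j$ span $S^jV$.

*Cases (2) and (3) with $j=4$.* By (6.1) and Lemma 3.2(1), $\beta$ vanishes on $S^4V\otimes\mathfrak s_2$ or $S^4V\otimes\mathfrak f_2$, respectively. Descent and case (1) finish the argument.

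*Case (2) with $j=2$.* Inner derivations act trivially on $\mathfrak s$, so $\beta$ factors through $\mathfrak s\otimes\mathfrak s$. It vanishes on $\mathfrak s_1\otimes\mathfrak s_4$ by (6.1) and Lemma 3.2(2). It vanishes on $\mathfrak s_2\otimes\mathfrak s_3$ by descent and Lemma 3.2(1). Exchanging the factors handles the other two bidegrees.

*Case (3) with $j=2$.* We proceed downwards in the weight of the second factor. From here on, $j$ denotes a colour.

**Weight four.** Evaluate $\beta(a^2\otimes\cdot)$ on Lie words in $L_1,\dots,L_4$, where $L_\nu=L(p_\nu)$, and regard the root as a fifth leaf. By (6.1), the conditions $R_1,\dots,R_4$ of Lemma 3.1 hold. Hence
$$\beta\big(a^2\otimes[[[L_1,L_2],L_3],L_4]\big)=(p_2-p_1)\,\kappa(p_1,p_2,p_3,p_4)$$
with $\kappa$ symmetric. The left side is skew in $p_1,p_2$. In each variable it has only simple poles at the $a_i$ and vanishes at infinity. Therefore
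$$\kappa=\sum_{i,j,m,n}\frac{a_ia_ja_ma_n\,\lambda_{ijmn}}{(p_1-a_i)(p_2-a_j)(p_3-a_m)(p_4-a_n)}$$
for a symmetric tensor $\lambda=\lambda(a)$. Taking residues, and separately letting $p_1\to\infty$, gives
$$(a_j-a_i)\lambda_{ijmn}=\beta\big(a^2\otimes[[[X_i,X_j],X_m],X_n]\big), \tag{6.2}$$
$$\sum_i a_i\lambda_{ijmn}=0. \tag{6.3}$$

We claim that $\lambda_{ijmn}$ is a linear form in $a$ unless all four indices are equal. The right side of (6.2) is quadratic in $a$, so it suffices to show that $\lambda_{ijmn}$ is a polynomial.

- If three indices are distinct, (6.2) gives two expressions for it with coprime denominators.
- For $\lambda_{ijji}$ with $i\neq j$, take $\sigma=\langle[X_i,X_j],[X_i,X_j]\rangle$. Then $D_\sigma X_i=-D_\sigma X_j=2[[[X_i,X_j],X_j],X_i]$. If $a_i=a_j$, then $D_\sigma a=0$, so $\beta(a^2\otimes D_\sigma X_i)=0$. The right side of (6.2) is therefore divisible by $a_j-a_i$.
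- For $\lambda_{iiij}$ with $i\neq j$, the preceding cases and (6.3) show that $a_i\lambda_{iiij}$ is a polynomial. So is $(a_j-a_i)\lambda_{iiij}$, by (6.2).

This proves the claim. Now fix $m\ne n$ and write $\lambda_{ijmn}=\sum_r c_{ijr}a_r$. The tensor $c_{ijr}$ is symmetric in $i,j$, and it is skew in $i,r$ by (6.3). Such a tensor is zero. By (6.2), $\beta$ vanishes on $S^2V\otimes\mathfrak f_4$.

**Weight three.** By descent, $\beta(\,\cdot\otimes u)$ is an invariant function on $\mathfrak s_2$. It vanishes by Lemma 3.2(1).

**Weight two.** By descent, $\beta(\,\cdot\otimes[X_i,X_j])$ factors through $\mathfrak s_3$. Let $T$ be a four-leaf tree. If neither $i$ nor $j$ occurs in $T$, lift $T$ to $\tilde T\in S^2\mathfrak f$ with the same letters. Applying $D_{ij}$ to $\tilde T\otimes X_i$ shows that the value on $T$ is zero.

Otherwise we may suppose that $i$ occurs in $T$. Applying $D_T$ to $X_i^2\otimes X_j$ and using the weight-four result gives
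$$\beta\big((X_i\cdot[X_i,\partial_iT])\otimes X_j\big)=0.$$
Applying $\operatorname{ad}X_i$ to $(X_i\cdot\partial_iT)\otimes X_j$ then gives
$$\beta\big((X_i\cdot\partial_iT)\otimes[X_i,X_j]\big)=0.$$
Since $\langle X_i,\partial_iT\rangle$ is a positive multiple of $T$, the value on $T$ is again zero.

**Weight one.** Apply descent and case (1). ∎

**Proposition 6.3.** *Let $w$ be an invariant form on single trees of degree $6$, or on two-tree forests of degree $7$. Suppose that $w$ vanishes on every forest containing any of the following:*

- *a strut $s_{ii}$;*
- *a tree with three leaves of one colour;*
- *two trees that each have two leaves of the same colour $i$.*

*Then $w=0$.*

**Proof.** Suppose $w\ne0$. Let $n$ be the largest number of equally coloured leaves in a forest on which $w$ is nonzero, and let $*$ be a colour attaining it. By hypothesis $n\le3$.

Suppose $n=1$. A forest with distinct colours and positive excess has two leaves $i,j$ at a common vertex. It equals $\pm D_{ij}F'$, where $F'$ has one leaf $i$ in their place. So $w$ vanishes on it. Hence $n\ge2$.

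Let $\mathfrak f'$, $\mathfrak s'$ and $\mathfrak d'$ be formed from the colours other than $*$, and let $\mathfrak d'$ kill $X_*$. We claim that the restriction of $w$ to forests with exactly $n$ leaves of colour $*$ is $\mathfrak d'$-invariant.

This is clear for $D_T$ with $T\in\mathfrak s'$. For $v\in\mathfrak f'$, consider $D_T$ with $T=\langle X_*,v\rangle$. It sends $X_*$ to $[X_*,v]$. Its action on the other generators raises the number of $*$-leaves, so $w$ kills those terms. Thus the restriction is invariant under the derivation that sends $X_*$ to $[X_*,v]$ and kills $\mathfrak f'$. The full inner derivation $[\,\cdot\,,v]$ kills every tree. Subtracting gives invariance under the inner derivations of $\mathfrak f'$, which proves the claim.

Trees with one $*$-leaf have the form $\langle X_*,u\rangle$ with $u\in\mathfrak f'$. By the Poincaré–Birkhoff–Witt theorem, trees with two $*$-leaves are spanned by the images of the $\mathfrak d'$-equivariant maps
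$$S^j\mathfrak f'\to\mathfrak s,\qquad v^j\mapsto\langle X_*,(\operatorname{ad}v)^jX_*\rangle.$$
These maps vanish for odd $j$, and $j=0$ gives $s_{**}$. Our trees have at most seven leaves, so only $j=2$ and $j=4$ matter.

*One tree.* Here $n=2$ and there are five other leaves. Lemma 6.2(1) shows that the restriction is zero, a contradiction.

*Two trees, $n=3$.* One tree has two $*$-leaves and the other has one. There are six other leaves, and Lemma 6.2(3) gives a contradiction.

*Two trees, $n=2$.* There are seven other leaves. Lemma 6.2(2) shows that $w$ vanishes when both $*$-leaves lie in one tree. The remaining values are
$$u\cdot v\longmapsto w\big(\langle X_*,u\rangle\,\langle X_*,v\rangle\big).$$
By $\mathfrak d'$-invariance, this descends to an invariant form on $\mathfrak s'_6$. It vanishes on trees with three leaves of one colour, because $n=2$. By the one-tree case it is zero, again a contradiction. ∎

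**Proof of Theorem 1.1.** Fix an odd $\ell$ and let $g$ be least with $\mathcal P_{g,\ell}\ne0$. Suppose $g\le8$. The cases $g\le2$ are elementary [Ku], so $g\ge3$. Theorem 2.1 gives a nonzero invariant form $w$ of degree $g-1\le7$ and odd excess.

By Proposition 5.1 the excess is $5$. So $w$ is a form on single trees of degree $6$, or on two-tree forests of degree $7$.

Theorem 2.1(a) and (b) give the first and third hypotheses of Proposition 6.3. Any four leaves of a unitrivalent tree can be paired by disjoint paths. So (b) also shows that a forest on which $w$ is nonzero has at most four leaves of any one colour.

Suppose that a tree $T$ in such a forest has three leaves of colour $i$. In each diagram of Theorem 2.1(c), the subtree spanning these leaves forms a subdivided tetrahedron together with $C_i$. This tetrahedron is disjoint from the other $k-1$ circles. Since $T$ has at most seven leaves, at most four of the subdivision vertices lie inside $T$. At most one subdivision vertex on $C_i$ does not carry a leg.

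By minimality of $g$ we have $\mathcal P_{g-3,\ell}=0$, so Lemma 6.1 shows that $W$ vanishes on all these diagrams. Hence the second hypothesis of Proposition 6.3 also holds. That proposition gives $w=0$, a contradiction. ∎
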